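# Ground states and stability of affine Toda field theory on a half-line

Claude

*Autonomous unpublished manuscript*

**Abstract**

Integrability of real-coupling $a_n^{(1)}$ affine Toda field theory ($n>1$) on a half-line leaves $n+1$ signs free in the boundary potential. All non-singular static solutions are found, for every $n$ and every choice of signs. At most $2+n(n+1)/2$ of the $2^{n+1}$ choices possess one, and each of the others has a vacuum which is singular at the boundary. This proves two conjectures of Bowcock and Perkins. A sharp lower bound on the energy is obtained for each class of signs with product one. Finally, whenever a sign is negative there are smooth solutions which blow up in finite time. The threshold for blow-up equals the vacuum energy, unless all the signs are negative and $n$ is even, in which case the gap is calculated exactly.

## 1. Introduction

Over thirty years ago Corrigan, Dorey, Rietdijk and Sasaki [1] discovered that the spin two charge of $a_n^{(1)}$ Toda theory survives on the half-line $x\le0$ only for very special boundary potentials. A Lax pair incorporating these potentials was given in [2].

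To describe them, set $h=n+1\ge3$, and let $\alpha_j$, $j\in\mathbb Z_h$, be the roots of the extended Dynkin diagram, with $\alpha_j^2=2$. Put
$$e_j=e^{\alpha_j\cdot\phi/2},\qquad \theta_a=\frac{\pi a}{h},\qquad m_a=2\sin\theta_a .$$
The mass parameter and coupling will be scaled away, so that energies are measured in units of $m/\beta^2$. Apart from the Neumann case, the equations of motion are
$$\partial_t^2\phi-\partial_x^2\phi=-\sum_j\alpha_je_j^2\quad(x<0),\qquad \partial_x\phi=-\sum_j\sigma_j\alpha_je_j\quad(x=0),\tag{1.1}$$
where $\sigma_j=\pm1$. (In the notation of [1], $A_j=2\sigma_j$.) The conserved energy is
$$E=\int_{-\infty}^0\Big(\tfrac12\dot\phi^2+\tfrac12\phi'^2+V\Big)dx+\mathcal B,\qquad V=\sum_j(e_j^2-1),\qquad \mathcal B=2\sum_j\sigma_je_j ,\tag{1.2}$$
and its infimum will be denoted $E_\sigma$. Node $j$ will be called *attractive* if $\sigma_j=-1$, and *repulsive* otherwise.

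Reflection factors and boundary bound states are calculated by expanding about a ground state. This was done in [1] for equal signs, and in [3] for some further examples. Bowcock [4] constructed families of static solutions from analytically continued solitons. Delius [5], and Delius and Gandenberger [6], associated such solutions with the signs satisfying $\prod\sigma_j=1$, and quantum reflection factors were proposed for them.

The most complete study is that of Bowcock and Perkins [7]. They argued that $E_\sigma$ is finite and, with numerical help, classified the vacua for $n\le5$. They conjectured that the multi-soliton families of [4] never provide acceptable backgrounds. They also conjectured that, for every $n$, the boundary conditions left without a vacuum are served by 'exceptional' solutions, which in their examples are singular at $x=0$.

The purpose of this article is to establish three results, valid for all $n>1$.

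**Firstly**, write $\phi=-\sum\alpha_j\ln\tau_j$. The following list contains every static solution of (1.1) which has finite energy and is non-singular on $x\le0$:
$$\tau_j=1,\qquad \text{all }\sigma_j=1,\qquad E=2h;\tag{1.3}$$
$$\tau_j=1+(-1)^jd\,e^{2x},\qquad \text{all }\sigma_j=-1,\qquad E=-2h;\tag{1.4}$$
$$\begin{gathered}\tau_j=1+\frac{2\cos(2j\theta_a+2\gamma)\,e^{m_ax}+(1-\sin\theta_a)\,e^{2m_ax}}{1+\sin\theta_a},\\ \sigma_j={\rm sign}(W_{j-1}W_{j+1}),\qquad E=2h(1-m_a).\end{gathered}\tag{1.5}$$
In (1.4), $|d|<1$, and $d=0$ if $h$ is odd. In (1.5), $1\le a<h/2$, and $\gamma$ is such that none of the numbers $W_j=\cos(j\theta_a+\gamma)$ vanishes.

These solutions are known [1,4,8]. What is new is that there are no others, and that each is an absolute minimum of the energy. The number of sign choices with a non-singular ground state is therefore
$$2+\sum_{1\le a<h/2}\frac{h}{\gcd(a,h)} .\tag{1.6}$$
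This grows at most quadratically with $h$, in contrast to the figure of about half of all choices quoted in [6].

**Secondly**, for every choice of signs, $E_\sigma$ is attained by a static solution which is smooth for $x<0$. At $x=0$ its $\tau_j$ may have simple zeros, at non-adjacent attractive nodes only.

If $\prod\sigma_j=1$, write $\sigma_j=s_{j-1}s_j$ with $s_j=\pm1$, choosing the overall sign so that the number $a$ of negative $s_j$ is at most $h/2$. This number is the label used in [6], and will be called the *class* of $\sigma$. Then
$$E_\sigma\ \ge\ 2h(1-m_a),\tag{1.7}$$
and equality occurs in every class. The signs whose vacua contain at most two solitons are listed explicitly in section 4.

**Thirdly**, there is a threshold $E^*_\sigma$ with the following property. All solutions of lower energy exist for all time, while for each $\epsilon>0$ there are smooth, compactly supported data of energy less than $E_\sigma^*+\epsilon$ for which $\phi(0,t)$ diverges in finite time. Its value is
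$$E^*_\sigma=\begin{cases}\infty&\text{if all }\sigma_j=1,\\[2pt] E_\sigma+4h\big(1-\cos\frac{\pi}{2h}\big)&\text{if all }\sigma_j=-1\text{ and }n\text{ is even},\\[2pt] E_\sigma&\text{otherwise.}\end{cases}\tag{1.8}$$
Fujii and Sasaki [8] found sinh-Gordon solutions which become singular in finite time, but for boundary couplings where the energy is unbounded below. Here the energy is always bounded below.

## 2. Static solutions on a half-line

Since $\sum\alpha_j=0$, the potential may be written $V=\sum(e^{\alpha_j\cdot\phi}-1-\alpha_j\cdot\phi)$. It is at least $\frac12(\max_j\alpha_j\cdot\phi)^2$, and hence at least a positive multiple of $|\phi|^2$. The static bulk energy thus controls the $H^1$ norm, and it is strictly convex. For each value of $\phi(0)$, the equation $\phi''=\sum\alpha_je_j^2$ therefore has exactly one solution of finite energy. This solution minimises the bulk energy, and $\phi,\phi'\to0$ as $x\to-\infty$.

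These solutions are described by Hollowood's multi-soliton formula [9] (see also [4]). For $d=(d_1,\dots,d_n)$ with $d_{h-a}=\bar d_a$, the real functions
$$\tau_j(x)=\sum_{I\subset\{1,\dots,n\}}\ \prod_{a\in I}d_ae^{2ij\theta_a+m_ax}\prod_{\substack{a,b\in I\\a<b}}X_{ab},\qquad X_{ab}=\frac{\sin^2\frac12(\theta_a-\theta_b)}{\sin^2\frac12(\theta_a+\theta_b)},\tag{2.1}$$
satisfy
$$\tau_j'^2-\tau_j\tau_j''+\tau_j^2=\tau_{j-1}\tau_{j+1}.\tag{2.2}$$
Where they are positive, $\phi=-\sum\alpha_j\ln\tau_j$ solves the static bulk equation, and
$$e_j^2=\frac{\tau_{j-1}\tau_{j+1}}{\tau_j^2}=1-y_j',\qquad y_j=\frac{\tau_j'}{\tau_j}.\tag{2.3}$$

No solutions are missed. The origin is a hyperbolic equilibrium of the static equation, and the solutions approaching it as $x\to-\infty$ form an $n$-dimensional manifold. The terms linear in $d$ span its tangent space, so small $d$ are coordinates on it near the origin. A translation multiplies $d_a$ by $e^{m_ax}$, so every solution of finite energy corresponds to a unique $d$. By (2.3), no $\tau_j$ can reach zero while $\phi$ remains finite. Hence $d\mapsto\phi(0)$ is a bijection onto $\mathbb R^n$ from the open set $\mathcal D$ of parameters for which all $\tau_j>0$ on $x\le0$.

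It will be necessary to add some limit points to $\mathcal D$. Suppose that all $\tau_j>0$ for $x<0$, and let $k_j$ be the order of vanishing of $\tau_j$ at $x=0$. As observed in [7], (2.3) gives
$$y_j=\frac{k_j}{x}+O(1),\qquad e_j^2=\frac{k_j}{x^2}+O(1),\tag{2.4}$$
and so $2k_j-k_{j-1}-k_{j+1}=2$ whenever $k_j>0$. The zeros are thus all simple precisely when no two of them are at adjacent nodes. In that case $d$ will be called *admissible*, and $J$ will denote the set of nodes with $\tau_j(0)=0$.

*Near an admissible point, the ratios $\tau_0(0):\dots:\tau_n(0)$ are analytic coordinates on the space of $d$.* To see this, suppose that a variation $\delta d$ gives $\delta\tau_j(0)=\lambda\tau_j(0)$ for all $j$. Then $v_j=\delta\tau_j/\tau_j$ is smooth up to $x=0$, and
$$v_j''=e_j^2(2v_j-v_{j-1}-v_{j+1}).$$
For $j\notin J$, $v_j(0)=\lambda$. For $j\in J$ the bracket must vanish at $x=0$, so again $v_j(0)=\lambda$. Thus $\delta\phi=-\sum\alpha_jv_j$ vanishes at both ends of the half-line. The linearised equation makes $|\delta\phi|^2$ convex, so $\delta\phi=0$, and hence $\delta d=0$.

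In particular, $d\mapsto\phi(0)$ is a diffeomorphism on $\mathcal D$. Also, since $\tau_j'(0)<0$ for $j\in J$, a point near an admissible one is itself admissible exactly when all $\tau_j(0)\ge0$.

Now bring in the signs, by defining
$$b_j=\sigma_je_j,\qquad c_j=b_j-y_j,\qquad F=2\sum_jc_j .$$
On these solutions $\frac12\phi'^2=V$, so the bulk energy density is $-2\sum y_j'$. Therefore $F(x)$ is the total energy when the boundary is placed at $x$. Moreover,
$$\phi'+\nabla\mathcal B=\sum_jc_j\alpha_j ,\tag{2.5}$$
so the boundary condition says that all the $c_j$ are equal. At an attractive node, (2.2) gives
$$c_j=\frac{\tau_j''-\tau_j}{\sqrt{\tau_{j-1}\tau_{j+1}}-\tau_j'} ,\tag{2.6}$$
which remains finite at a simple zero of $\tau_j$.

Let $\mathcal D_\sigma$ be the set of admissible $d$ for which $J$ contains only attractive nodes. Evaluated at $x=0$, $F$ is a continuous function on $\mathcal D_\sigma$. Translations show that $\mathcal D$ is dense in $\mathcal D_\sigma$, so the infimum of $F$ is $E_\sigma$. A point of $\mathcal D_\sigma$ where it is attained will be called a *vacuum*.

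A first bound follows by extending the Bogomolny argument used for sinh-Gordon theory in [3]. Write
$$F=G+4\sum_{\sigma_j=1}e_j,\qquad G=-2\sum_j(e_j+y_j).\tag{2.7}$$
Since $|\sum e_j\alpha_j|^2=2\sum(e_j^2-e_je_{j+1})$,
$$G'=\tfrac12\Big|\phi'-\sum_je_j\alpha_j\Big|^2+\sum_je_je_{j+1}-h\ \ge\ 0 ,\tag{2.8}$$
where $\prod e_j=1$ and the inequality of arithmetic and geometric means have been used. As $G(-\infty)=-2h$, it follows that $F\ge-2h$.

*The subsets of $\mathcal D_\sigma$ on which $F\le K$ are compact.* The proof starts from an estimate of Keller–Osserman type [10]. The smallest $e_j^2$ is at most $1$ and the largest is at least $1+V/h$, so
$$V''\ \ge\ \sum_j(e_j^2-e_{j+1}^2)^2\ \ge\ V^2/h^3 .$$
Multiplying by $V'\ge0$ and integrating twice gives $V(x)\le6h^3/x^2$.

For each fixed $x<0$, therefore, the translated parameters $d_ae^{m_ax}$ lie in a compact subset of $\mathcal D$. Any sequence with $F\le K$ has a subsequence converging to some $d$ whose $\tau_j$ are positive for $x<0$. By (2.7) and (2.8), the limit has $G(x)\le K$ for $x<0$. But (2.4) gives
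$$G=\frac{2}{|x|}\sum_j\big(k_j-\sqrt{k_j}\big)+O(1),$$
so every $k_j\le1$ and the limit is admissible. At repulsive nodes, (2.7) bounds $e_j(0)$ along the sequence, so none of them belongs to $J$. This proves compactness, and with it the existence of a vacuum for every $\sigma$.

It remains to check the boundary condition. Put $w_j=\sqrt{\tau_j(0)}$, and regard $F$ as a function of the $w_j$, homogeneous of degree zero. Near any point of $\mathcal D_\sigma$,
$$F=2\sum_{k\notin J}\sigma_k\frac{w_{k-1}w_{k+1}}{w_k^2}+\big(\text{an analytic function of }w_0^2,\dots,w_n^2\big).\tag{2.9}$$
The second term consists of the $y_k$ with $k\notin J$ and the expressions (2.6) with $j\in J$, and it does not involve the signs outside $J$. On $\mathcal D$, the gradient of $F$ with respect to $\phi(0)$ is (2.5), so
$$w_j\frac{\partial F}{\partial w_j}=2(c_{j-1}-2c_j+c_{j+1}).\tag{2.10}$$
This extends to $\mathcal D_\sigma$ by continuity.

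At a vacuum the left hand side of (2.10) vanishes, whether or not $w_j=0$. All the $c_j$ then have a common value $C$, so (2.5) tends to zero as $x\to0$, and $F=2hC$. Using (2.2), or (2.6) for $j\in J$, the conditions $c_j=C$ imply Bowcock's linear equations [4]:
$$\tau_j''+2C\tau_j'+(C^2-1)\tau_j=0\qquad\text{at }x=0 .\tag{2.11}$$
Conversely, an admissible solution of (2.11) lies in $\mathcal D_\sigma$, with all $c_j=C$, for some choice of signs. In particular, it has $C\ge-1$.

## 3. Non-singular backgrounds

The discrete Fourier transform of (2.11) generally mixes many terms of (2.1). This is the difficulty of 'overlapping charge sectors' met in [4,7]. For a non-singular solution it can be avoided, because the phases of the $d_a$ turn out to be free parameters.

Write $\alpha_j=\varepsilon_j-\varepsilon_{j+1}$ in an orthonormal basis, and let $p_j=\phi_j'$, with $\sum\phi_j=\sum p_j=0$. The static equation is a periodic Toda chain in which $x$ plays the part of time. Its Lax matrix [11] is the infinite periodic tridiagonal matrix with
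$$L_{jj}=p_j,\qquad L_{j,j+1}=b_j,\qquad L_{j+1,j}=-b_j .$$
The quantities $H_k=\frac1k\sum_{j=1}^h(L^k)_{jj}$ are conserved, and depend on $b_j$ only through $b_j^2=e_j^2$.

On the Lagrangian submanifold $p=-\nabla\mathcal B$ one has $p_j=b_{j-1}-b_j$, and $L$ factorises:
$$L=\sum_{j\in\mathbb Z}b_j(\varepsilon_j+\varepsilon_{j+1})(\varepsilon_{j+1}-\varepsilon_j)^T .$$
By cyclicity of the trace over a period, $L$ may be replaced in $H_k$ by the matrix with entries $b_j(\delta_{l,j+1}-\delta_{l,j-1})$. Odd powers of this matrix have zero diagonal. Hence every $H_{2r+1}$ vanishes on the submanifold, and its Hamiltonian flow preserves the boundary condition.

These flows commute with translation in $x$. They therefore fix the origin, preserve the manifold of decaying solutions, and define analytic vector fields on $\mathcal D$. They also commute with $j\to j+1$. A monomial $d_{a_1}\cdots d_{a_q}$ can consequently occur in $\delta d_a$ only if
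$$m_a=\sum_i m_{a_i}\qquad\text{and}\qquad a\equiv\sum_i a_i \pmod h .$$
This is impossible for $q>1$, because $|\sin(\theta+\theta')|<|\sin\theta|+|\sin\theta'|$ when neither term on the right vanishes. Thus $\delta d_a$ is a constant multiple of $d_a$, and the constant may be found by linearising at the origin.

Up to a term independent of $j$, the flow of $H_{2r+1}$ has $\delta\phi_j=(L^{2r})_{jj}$. This contains no term linear in $p$. At $p=0$ it is a polynomial in $e_{j-r}^2,\dots,e^2_{j+r-1}$, symmetric under reflection about $j$, and $e^2_{j+r-1}$ occurs in just one monomial. Its linearisation is therefore
$$\delta\phi_j=\sum_{l=1}^r\lambda_{rl}(\phi_{j+l}-\phi_{j-l}),\qquad\lambda_{rr}=\pm1 .$$
Combinations of the flows thus give $\delta d_a=i\sin(2l\theta_a)d_a$ for each $l$. The matrix $\sin(2\pi la/h)$, with $1\le l,a<h/2$, is invertible. So the phases of the $d_a$ with $a<h/2$ can be rotated independently.

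It follows that small phase rotations of a non-singular solution satisfy the same boundary condition. They form a smooth connected family of critical points of $F$, so $C$ is unchanged. Since (2.11) is a trigonometric polynomial in the phases, it then holds for all their values.

From here on, *assume only that $d$ is admissible and that (2.11) holds, with fixed $C$, for all phases.* Let $P$ be the set of $a<h/2$ with $d_a\ne0$, let $N$ be its size, and put $M=\sum_{a\in P}m_a$. Each Fourier coefficient in the phases must vanish separately, so the calculation made in [4] for non-overlapping sectors now applies without restriction.

The terms $I=P$ and $I=P\cup\{h/2\}$ give
$$(C+M)^2-1+(-1)^jd'\big((C+M+2)^2-1\big)=0\qquad\text{for all }j.$$
Here $d'$ is a non-zero multiple of $d_{h/2}$, and is absent if $h$ is odd. Hence $C+M=\pm1$. If $C+M=-1$, the bound $C\ge-1$ forces $M=0$. This is (1.4), with $|d|\le1$, and the signs follow from $b_j=y_j-1$.

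Otherwise $C=1-M$ and $d'=0$, and $N=0$ gives (1.3). For $N>0$, let $S=P\cup(h-P)$. The terms $I=P\setminus\{a\}$ and $I=P\cup\{h-a\}$ give
$$|d_a|^2\prod_{b\in S\setminus\{a\}}X_{ab}=\frac{1-\sin\theta_a}{1+\sin\theta_a},\qquad a\in P .\tag{3.1}$$

For $N=1$ this is (1.5). In that case
$$\tau_j\ge(1-e^{m_ax})\Big(1-\frac{1-\sin\theta_a}{1+\sin\theta_a}\,e^{m_ax}\Big)>0\qquad\text{for }x<0,$$
while at the boundary
$$\tau_j=\frac{4W_j^2}{1+\sin\theta_a},\qquad b_j=y_j+C=1-\frac{\sin^2\theta_a}{W_j^2}=\frac{W_{j-1}W_{j+1}}{W_j^2}.\tag{3.2}$$
This gives the signs and energy stated in (1.5).

To exclude $N\ge2$, it will first be shown that $\tau_j(0)$ is a perfect square, as was proposed in [4] on the basis of examples. Put $z_a=e^{i\theta_a}$, and define $\mu_a$ by
$$d_a=\mu_a\prod_{b\in S\setminus\{a\}}\frac{z_a-z_b^{-1}}{z_a^{-1}-z_b^{-1}} .$$
Expanding in Vandermonde determinants shows that (2.1) has the usual Casoratian form
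$$\tau_j(0)=\frac{\det\big(z_a^{-j-l}+\mu_az_a^{j+l}\big)}{\det\big(z_a^{-j-l}\big)},\qquad 0\le l<2N,\quad a\in S .$$
Here $\mu_{h-a}=\bar\mu_a$, and $|\mu_a|^2$ is the left hand side of (3.1). For $a\in P$ one may therefore write
$$\mu_a=e^{2i\gamma_a}\frac{1+iz_a}{1+iz_a^{-1}},$$
where the real numbers $\gamma_a$ parametrise the phases.

Let $g_l$ be the row vector with entries $\cos((j+l)\theta_a+\gamma_a)$, $a\in P$. After removing column factors whose product is independent of the $\gamma_a$, row $l$ of the numerator is
$$\big(g_l+ig_{l+1},\ (-1)^l(g_l-ig_{l+1})\big).$$
On taking half the sum and half the difference of the two blocks of columns, rows $2r$ and $2r+1$ become
$$(g_{2r},\ ig_{2r+1})\qquad\text{and}\qquad(ig_{2r+2},\ g_{2r+1}).$$
The first minus $i$ times the second is $(g_{2r}+g_{2r+2},\,0)$, and the entries of $g_{2r}+g_{2r+2}$ are those of $g_{2r+1}$ multiplied by $2\cos\theta_a$. The determinant is now block triangular, and
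$$\tau_j(0)=\Lambda D_j^2,\qquad D_j=\det\Big(\cos\big((j+2r+1)\theta_a+\gamma_a\big)\Big)_{0\le r<N,\ a\in P}.\tag{3.3}$$
The constant $\Lambda$ does not depend on the $\gamma_a$. Nor does it depend on $j$, because $j\to j+1$ is equivalent to $\gamma_a\to\gamma_a+\theta_a$. It is positive, since some $\tau_j(0)>0$ at the original admissible point.

Now consider the admissible points on the torus of phases. They form an open set, because (3.3) ensures $\tau_j(0)\ge0$ everywhere. They also form a closed set, because each has $F=2hC$ for one of finitely many $\sigma$, and the compactness result of section 2 applies. Hence the whole torus is admissible.

However, at $\gamma_a=\pi/2-2\theta_a$ the first row of $D_1$ vanishes and, if $N\ge2$, the first two rows of $D_0$ are opposite. Then $\tau_0(0)=\tau_1(0)=0$, contradicting admissibility. The list (1.3)–(1.5) is therefore complete.

Since zeros at $x=0$ were allowed in this argument, it also proves the first conjecture of [7]. Every member of a family with free phases and three or more solitons has either a singularity in $x<0$ or adjacent zeros at the boundary.

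Finally, consider the counting. For (1.5), $s_j={\rm sign}(W_jW_{j+1})$ is negative exactly $a$ times in a period, so $\sigma$ has class $a$. The zeros of the $W_j$ divide the circle $\gamma\in\mathbb R/\pi\mathbb Z$ into $h/\gcd(a,h)$ intervals. Since $a<h/2$, $\sigma$ determines the $s_j$, hence the signs of the $W_j$ up to a common factor, and hence the interval. This gives (1.6).

The same number $h/\gcd(a,h)$ counts the topological charges of a single soliton [12]. For $n=2,3,4,5$, (1.6) equals $5,6,12,11$, in agreement with the non-singular entries in table 1 of [7].

## 4. Vacuum energies

For $a=h/2$, the bound (1.7) is $E_\sigma\ge-2h$, which has already been proved. Suppose that $a<h/2$. Choose $\sigma$ with the least $E_\sigma$ in class $a$, and choose a vacuum for it. If $J$ is empty, section 3 shows that the energy is $2h(1-m_a)$. If not, the vacuum will be deformed into a non-singular one at constant energy.

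Formula (2.9) continues $F$ analytically to small negative $w_j$, $j\in J$. Reversing $w_j$ is equivalent to reversing $\sigma_{j-1}$ and $\sigma_{j+1}$, a rule noticed for explicit solutions in [4]. Since $\sigma_j=-1$, this just exchanges the opposite signs $s_{j-1}$ and $s_j$, and so preserves the class. The chosen vacuum is therefore an unconstrained local minimum of the continued function.

For $j\in J$ write
$$b_{j\pm1}=w_j\rho_j^\pm,\qquad \rho_j^\pm=\sigma_{j\pm1}\frac{w_{j\pm2}}{w_{j\pm1}^2}.$$
Then (2.9) reads
$$F=2w_j(\rho_j^++\rho_j^-)+(\text{a function even in }w_j),\tag{4.1}$$
so $\rho_j^++\rho_j^-=0$ at the minimum.

Neither term can vanish there. If $\rho_j^+=0$, then $j+2\in J$ and $\rho^-_{j+2}=0$, so that $\rho^+_{j+2}=0$. Continuing, $J$ contains every second node. This is impossible for odd $h$, and for even $h$ it would make the class $h/2$. Hence
$$\rho_j^+-\rho_j^-\ne0\qquad\text{for all }j\in J .\tag{4.2}$$

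The deformation is supplied by the charge
$$H_3=\tfrac13\sum_jp_j^3-\sum_je_j^2(p_j+p_{j+1}),$$
which vanishes on every decaying solution. Put $u_j=c_{j+1}-c_j$, so that $p_j=b_{j-1}-b_j+u_{j-1}$. Then $H_3=0$ becomes
$$\sum_j\Big(2b_jb_{j+1}u_j-b_j(u_j^2-u_{j-1}^2)-\tfrac13u_j^3\Big)=0 .\tag{4.3}$$
The only singular quantities in (4.3) are the $b_j=-w_{j-1}w_{j+1}/w_j^2$ with $j\in J$, and no term contains two of them. The terms containing one such $b_j$ may be rearranged as
$$b_j(b_{j+1}-b_{j-1})(u_j-u_{j-1})+b_jR_j(u_j+u_{j-1}),\qquad R_j=b_{j-1}+b_{j+1}-(u_j-u_{j-1}).$$

By (2.10), $u_j-u_{j-1}=\frac12w_j\,\partial F/\partial w_j$. Together with (4.1), this shows that $R_j$ is divisible by $w_j^2$, so $b_jR_j$ is analytic. Also, since $\sum u_j=0$, every $u_l$ is a linear combination of the $w_k\,\partial F/\partial w_k$ with constant coefficients. Thus (4.3) has the form $ZF=0$, where
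$$Z=-\tfrac12\sum_{j\in J}w_{j-1}w_{j+1}(\rho_j^+-\rho_j^-)\frac{\partial}{\partial w_j}+\sum_kZ_k\,w_k\frac{\partial}{\partial w_k}$$
and the $Z_k$ are analytic. The identity holds for positive $w$, and hence throughout a neighbourhood of the minimum.

By (4.2), following $Z$ for a short time makes every $w_j$ non-zero, without changing $F$. The result is a non-singular vacuum for some choice of signs in class $a$, and its energy is $2h(1-m_a)$ by section 3. This proves (1.7). It also shows, with the bound $F\ge-2h$, that all the solutions (1.3)–(1.5) are absolute minima.

The vacua containing at most two solitons can now be listed, with no assumption on $\prod\sigma_j$. If at most two $d_a$ are non-zero, then $d$ is zero, a middle soliton, or one conjugate pair. For a pair, the Fourier transform of (2.11) in $j$ separates the charges $0,\pm a$, and the resulting conditions do not involve the phase. In each case, section 3 leaves only (1.3), (1.4) with $|d|\le1$, and the tau functions of (1.5) with $\gamma$ unrestricted. The last two possibilities occur as follows.

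*The vacuum energy is $-2h$ precisely when all nodes are attractive, or when $h$ is even and all the nodes of one parity are attractive.* In these cases (1.4) provides a vacuum, with $d=0$ or $d=\pm1$. Conversely, by (2.7) and (2.8), $F=-2h$ requires $e_je_{j+1}\equiv1$, and $e_j(0)=0$ at each repulsive node. If $j$ is repulsive, then $e_{j+1}=e_{j+3}=\cdots$ all diverge at $x=0$. These nodes must be attractive, and $h$ must be even.

*The tau functions (1.5) give a vacuum, of energy $2h(1-m_a)$, precisely when $\sigma_jW_{j-1}W_{j+1}\ge0$ for all $j$ and no node with $W_j=0$ has two attractive neighbours.* The first condition is necessary by (3.2). If $W_j=0$, then $W_{j+1}=-W_{j-1}$ and $W_{j+2}=-W_{j-2}\ne0$. The requirement $\partial F/\partial w_j\ge0$ in (4.1) therefore gives the second condition.

Conversely, under these conditions $F=2h(1-m_a)$. Make repulsive neighbours of singular nodes attractive, where necessary, until each singular node has exactly one attractive neighbour. Distinct singular nodes have no common neighbour, so this can be done. The resulting signs $\sigma'$ differ from those of (1.5) at a nearby value of $\gamma$ only by the class-preserving reversals described above. Hence $E_\sigma\ge E_{\sigma'}\ge2h(1-m_a)$, as required.

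For every remaining choice of unequal signs, the vacuum constructed in section 2 is singular at the boundary and contains at least three solitons. It cannot belong to a family with free phases. These are the exceptional vacua whose existence was conjectured in [7].

## 5. Blow-up at the boundary

Consider smooth, compactly supported initial data, compatible with the boundary condition. D'Alembert's formula turns (1.1) into an integral equation which, for short times, is a contraction in the supremum norm. As usual, there is a unique smooth solution, signals travel at no more than unit speed, and the solution continues for as long as $\phi$ stays bounded.

Define $E_\sigma^*$ to be the minimum of $F$ over the singular points of $\mathcal D_\sigma$, or $\infty$ if there are none. It will first be checked that this agrees with (1.8).

If all nodes are repulsive there are no singular points. If the signs are unequal, or if they are all negative and $h$ is even, there is always a singular vacuum. This is because a non-singular one can be moved to the end of its interval of $\gamma$ in (1.5), or to $d=\pm1$ in (1.4). In these cases $E_\sigma^*=E_\sigma$.

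Suppose finally that all signs are negative and $h$ is odd. At a point with $w_j=0$, $F$ does not depend on $\sigma_{j+1}$. Reversing this sign produces a pattern of class $n/2$, so (1.7) gives
$$F\ge2h(1-m_{n/2})=-2h+4h\Big(1-\cos\frac{\pi}{2h}\Big).$$
Equality is attained by the tau functions (1.5) with $a=n/2$ and $W_0=0$, because then $W_{j-1}W_{j+1}=\sin^2j\theta_a-\sin^2\theta_a\le0$ for all $j$.

Next, let a solution have energy $E<E_\sigma^*$. At each time, the static bulk solution with the same boundary value has $F\le E$, and so lies in a fixed compact subset of $\mathcal D$. Thus $\phi(0,t)$ is bounded, and so is $\mathcal B$. The bulk energy is then bounded, and it controls $\sup|\phi|$. The solution exists for all time.

To construct solutions which blow up, take a singular point of $\mathcal D_\sigma$ with $F=E_\sigma^*$. Its roots $\alpha_j$, $j\in J$, are mutually orthogonal. Write
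$$\phi=\eta-\sum_{j\in J}\alpha_j\ln f_j,\qquad f_j=1/e_j ,$$
where $\eta$ is orthogonal to these roots. The boundary value of the chosen static solution is $(f,\eta)=(0,\eta_*)$, with $\eta_*$ finite.

For $k\notin J$, $e_k^2$ is $e^{\alpha_k\cdot\eta}$ times the product of the $f_j$ at neighbouring nodes in $J$. Hence $Q_j=(e_{j-1}^2+e_{j+1}^2)/2f_j$ is an entire function of $(f,\eta)$. With $\partial_\pm=\partial_t\pm\partial_x$, and suppressing the index $j$, the bulk equations are
$$f\,\partial_+\partial_-f-\partial_+f\,\partial_-f=1-f^3Q,\tag{5.1}$$
$$\partial_+\partial_-\eta=-\sum_{k\notin J}\alpha_k^\perp e_k^2 ,\tag{5.2}$$
where $\perp$ denotes projection onto the space of $\eta$.

Eq (5.1) degenerates at $f=0$. This is remedied by introducing $U_\pm=\partial_\pm^2f/f$, the analogues of the Liouville stress tensor. The identity $\partial_\mp U_\pm=f^{-2}\partial_\pm(f^2\partial_+\partial_-\ln f)$ leads to
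$$\partial_x^2f=-\partial_t^2f+\tfrac12(U_++U_-)f,\qquad \partial_\mp U_\pm=-3Q\,\partial_\pm f-f\,\partial_\pm Q .\tag{5.3}$$
Eqs (5.2) and (5.3) form an analytic system of Cauchy–Kovalevskaya type in $x$, even at $f=0$.

Prescribe $f_j=\xi_j(t)^2$ and $\eta=\eta_*$ on $x=0$. For $\xi_j>0$, the boundary condition is
$$\partial_xf_j=-1-\kappa_j\xi_j^3,\qquad \partial_x\eta=-\sum_{k\notin J}\alpha_k^\perp b_k,\qquad \kappa_j=\frac{b_{j-1}+b_{j+1}}{2\xi_j}.\tag{5.4}$$
The $\kappa_j$, and the $b_k$ with $k\notin J$, are polynomials in the $\xi_j$. Eliminating $\partial_x^2f$ by means of (5.1) gives
$$\partial_\pm^2f=4\xi\ddot\xi+2\kappa\xi+(\kappa^2+Q)\xi^4\mp2\,\partial_t(\kappa\xi^3)\qquad\text{at }x=0 .$$
Now fix $v>0$, and choose the $\xi_j$ to solve
$$\ddot\xi_j=-\tfrac12\kappa_j,\qquad \xi_j(0)=0,\qquad\dot\xi_j(0)=-v .$$
They are positive for small negative $t$, and the boundary values
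$$U_\pm=(\kappa^2+Q)\xi^2\mp(6\kappa\dot\xi+2\dot\kappa\xi)$$
are analytic through $t=0$. Hence (5.2) and (5.3) have an analytic solution with these data in a neighbourhood of $(x,t)=(0,0)$.

Near a boundary point with $t<0$, the original system (5.1), (5.2) is also of Cauchy–Kovalevskaya type. Its solution satisfies (5.3) with the same data, so the two solutions agree there. By analyticity, (5.1) holds throughout the neighbourhood. Shrinking the neighbourhood if necessary, (5.4) gives, for $x\le0$,
$$f\ge\xi^2+\tfrac12|x|,\qquad \partial_xf+1=O(|\xi|^3+|x|),\qquad\partial_tf=2\xi\dot\xi+O(|x|).\tag{5.5}$$
The field is therefore a smooth local solution of (1.1) for $t<0$. For $j\in J$,
$$\alpha_j\cdot\phi(0,t)=-4\ln|t|+O(1)\qquad\text{as }t\to0^- .\tag{5.6}$$

It remains to extend this solution to the half-line at a small cost in energy. At time $t=-\delta$, use its data on $-2\delta\le x\le0$. Continue them to the left, with zero velocity, by the static bulk solution having the same value at $x=-2\delta$.

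The value of $F$ for this static piece tends to $E_\sigma^*$ as $\delta\to0$. Indeed, $\eta$ determines the ratios of the $\tau_k$ with $k\notin J$, and $\tau_j=f_j\sqrt{\tau_{j-1}\tau_{j+1}}$ for $j\in J$. The coordinates of section 2 therefore converge to those of the chosen singular point.

The rest of the energy is the bulk integral over $[-2\delta,0]$, plus the change in $\mathcal B$ across this interval. Combining the singular terms, it equals
$$\sum_{j\in J}\int_{-2\delta}^0\frac{(\partial_tf_j)^2+(\partial_xf_j+1)^2}{f_j^2}\,dx+o(1).$$
By (5.5), each integrand is at most $8\xi^2\dot\xi^2/(\xi^2+\frac12|x|)^2+O(1)$. Consequently,
$$E\le E_\sigma^*+16|J|v^2+o(1).$$

Choose $v$, and then $\delta$, small. Smoothing the data near $x=-2\delta$ and cutting them off far to the left changes the energy by an arbitrarily small amount. Neither operation affects the boundary before $t=0$, so (5.6) persists. This completes the proof that $E_\sigma^*$ is the threshold for blow-up.

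## 6. Summary

Conservation of the spin two charge allows $2^{n+1}$ non-trivial boundary potentials for the $a_n^{(1)}$ theory. Requiring a non-singular ground state reduces this number to (1.6). The corresponding backgrounds are (1.3)–(1.5), so there are no further non-singular backgrounds for which classical reflection factors need to be found.

Requiring a positive energy barrier against blow-up leaves only $A_j=2$ for all $j$ and, for even $n$, $A_j=-2$ for all $j$. The second case includes the $a_2^{(1)}$ example treated in detail in [1], where the barrier is $6(2-\sqrt3)\,m/\beta^2$. Requiring all smooth solutions to exist for all time leaves only $A_j=2$, together with the Neumann condition, whose energy controls the field directly.

Several matters have not been settled. The exceptional vacua have been shown to exist, but their uniqueness has not been proved, and no closed formula for their energies is offered. Nor has the classification been extended to the other affine algebras.

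Finally, the argument of section 4 joins the sign choices of one class across the surfaces $w_j=0$, and the solutions of section 5 are analytic in suitable variables at the moment of blow-up. This suggests that the quantum theory should be attached to a whole class of boundary conditions. That would fit with the reflection factors of [6], which depend only on the class, but it remains a conjecture.
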